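# Geometric-mean formula with error bounds for quantum tunneling in asymmetric double wells of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunneling amplitude $\nu$ of an asymmetric double well has been related to the amplitudes $\nu_L,\nu_R$ of the two symmetric wells obtained by reflecting its halves, but only in one dimension and at leading WKB order. We prove the relation $\nu\simeq A\sqrt{\nu_L\nu_R}$ in any dimension and at finite $\hbar$, for the lowest and for excited doublets. The error bound is explicit, and it is exponentially small for a high barrier. At resonance the prefactor never exceeds one, so the geometric mean bounds the gap of the avoided crossing from above. Two applications are given. In one dimension we obtain $A$ to all orders in $\hbar$. In several dimensions we find its semi-classical limit and show that a suitably curved mirror attains the bound.

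## I. Introduction

Tunneling between inequivalent wells governs biased superconducting circuits, double quantum dots and proton transfer in asymmetric molecules. The symmetric problem is much easier, since its amplitude is half the distance between an even and an odd level. It is therefore useful to know how far the asymmetric problem reduces to symmetric ones.

Rastelli [1] gave such a reduction in one dimension. One cuts the potential at the barrier top $x=0$ and reflects each half. If $\nu_s$ and $\varepsilon_s$ ($s=L,R$) are the amplitudes and mean levels of the two symmetric wells, the leading WKB approximation gives

$$
\nu\simeq\frac{q_L+q_R}{2\sqrt{q_Lq_R}}\sqrt{\nu_L\nu_R},\qquad q_s=\sqrt{2m[V(0)-\varepsilon_s]} .\tag{1}
$$

Other one-dimensional treatments cover excited levels [2,3] and the first correction in the bias [4], and exact WKB analysis applies to polynomial potentials [5]. Instanton theory has been extended to asymmetric wells, at leading order but in full dimensionality [6–9]. The rigorous interaction matrix of Helffer and Sjöstrand [10] has exponentially small errors as $\hbar\to0$, but it is built from single-well eigenfunctions and its error constants are not explicit. To our knowledge, Eq. (1) has not been given an error bound or extended to several dimensions.

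Here we do both, without a semi-classical approximation. Cut the space along a surface $\Sigma$, and let $N_s=\varepsilon_s-\nu_s$ and $D_s=\varepsilon_s+\nu_s$ be the exact even and odd levels of the two reflected problems. Let $g$ measure the distance to all other levels, as specified in Sec. II, and put

$$
\delta=\frac{\nu_L+\nu_R}{g},\qquad \zeta=\frac{|D_L-D_R|}{g},\qquad \lambda=1+\zeta+2\delta .\tag{2}
$$

Our main result is

$$
\Big|\,\nu-|A|\sqrt{\nu_L\nu_R}\,\Big|\le 26\,\lambda^3\delta\,\sqrt{\nu_L\nu_R},\tag{3}
$$

$$
A=\frac{\big\langle G(D_L)^{-1}f_L,\;[G_L(D_R)+G_R(D_L)]\,G(D_R)^{-1}f_R\big\rangle}{\sqrt{\nu_L\nu_R}} .\tag{4}
$$

Here $f_s$ is the even wave function on $\Sigma$, $G_s$ is a boundary Green's function of the symmetric problem $s$, and $G=G_L+G_R$. For a high barrier $\delta$ is exponentially small, and $\lambda$ is of order one unless a third level comes close. Equation (3) holds both at and away from resonance.

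The prefactor obeys a universal bound. With $A_0$ its value at resonance,

$$
|A_0|\le1,\qquad |A-A_0|\le2\zeta^2 .\tag{5}
$$

Correspondingly, when a step bias sweeps the levels through resonance and $\delta\le1/4$, the smallest splitting satisfies

$$
\Delta_{\min}\le2(1+4\delta)\sqrt{\nu_L\nu_R}.\tag{6}
$$

Thus two symmetric spectra bound the avoided crossing of the asymmetric well in any dimension.

Section II defines the model, and Sec. III proves Eqs. (3)–(6). Section IV applies them in one and in several dimensions. The appendices treat excited doublets and prove the semi-classical expansions.

## II. Model and definitions

### A. Potential and dividing surface

Let $H=-(\hbar^2/2m)\nabla^2+V$ on $\mathbb R^d$, with $V$ real, locally bounded and tending to $+\infty$ at infinity. The surface $\Sigma$ divides the space into $\Omega_L$ and $\Omega_R$. It is a point if $d=1$. Otherwise it is a smooth compact hypersurface, or a hyperplane such that $1+|V|$ is comparable to its mirror image in a slab around it.

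In each case the finite-energy functions on the two sides have the same Hilbert space of boundary values. We write $\gamma$ for restriction to $\Sigma$, and $\langle p,f\rangle=\int_\Sigma pf$ for the pairing of this space with its dual. All functions are real.

Let $N_{s,0}\le N_{s,1}\le\cdots$ and $D_{s,0}\le D_{s,1}\le\cdots$ be the levels of $H$ in $\Omega_s$ with Neumann and Dirichlet conditions on $\Sigma$. For flat $\Sigma$ they are the even and odd levels of the reflected potential. For curved $\Sigma$ they are the even and odd levels of two copies of $\Omega_s$ glued along $\Sigma$. The normalized Neumann eigenfunctions are $\chi_{s,k}$, and $f_{s,k}=\gamma\chi_{s,k}$.

### B. Doublet and tunneling amplitude

Select a level $k_s$ on each side and drop this index, so that $\nu_s=(D_s-N_s)/2$, which we assume to be positive. Let $I$ be the smallest interval containing $N_L,N_R,D_L,D_R$, and let $\ell$ be its length. We assume that all other Neumann levels lie at distance at least $g_0>0$ from $I$.

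For the lowest doublet, $k_L=k_R=0$, nothing more is assumed and we set $g=g_0$. For an excited doublet we set $g=g_0/2$ and also require

$$
\sum_{k\le k_s}(D_{s,k}-N_{s,k})\le\frac{g_0}{3(1+\ell/g_0)},\qquad s=L,R.\tag{7}
$$

This holds when the selected and lower splittings are small. In particular, the lower Dirichlet levels then lie below $I$.

By Dirichlet–Neumann bracketing [11], $H$ has exactly two eigenvalues $E_0\le E_1$ in $I$. Let $\psi_0,\psi_1$ be orthonormal eigenfunctions and put $\Delta=E_1-E_0$. We define

$$
\nu=\Delta\left|\int_{\Omega_R}\psi_0\psi_1\right|=\frac{\hbar^2}{2m}\left|\int_\Sigma(\psi_1\partial_n\psi_0-\psi_0\partial_n\psi_1)\right| .\tag{8}
$$

This is the current-based definition of Ref. [1], evaluated with exact eigenfunctions. For the initial state $\cos\theta\,\psi_0+\sin\theta\,\psi_1$, the probability of the right side obeys exactly $\dot P_R=\pm(\nu/\hbar)\sin2\theta\,\sin(\Delta t/\hbar)$.

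### C. Boundary response of the symmetric wells

For $E\in I$, let $R_s(E)$ be the Neumann resolvent in $\Omega_s$ with the level $\chi_s$ omitted, and define

$$
G_s(E)=\gamma R_s(E)\gamma^*=\sum_{k\ne k_s}\frac{|f_{s,k}\rangle\langle f_{s,k}|}{N_{s,k}-E}.\tag{9}
$$

Suppose that $(H-E)u=\varrho$ in $\Omega_s$, with outward flux $p=(\hbar^2/2m)\partial_nu$. Green's formula gives

$$
u=c\chi_s+R_s(E)(\gamma^*p+\varrho),\qquad (N_s-E)c=\langle p,f_s\rangle+\langle\varrho,\chi_s\rangle .\tag{10}
$$

The proof rests on one property: $G_s(E)$ is positive and invertible, and

$$
0\le G_s(E')-G_s(E)\le\frac{E'-E}{g}\,G_s(E)\qquad\text{for }E\le E'\text{ in }I .\tag{11}
$$

For the lowest doublet, Eq. (11) holds term by term in Eq. (9). Invertibility follows because $R_s$ is positive definite on $\chi_s^\perp$ and $\gamma$ maps the finite-energy functions in $\chi_s^\perp$ onto all boundary values. Indeed, the component along $\chi_s$ can be cancelled by a function supported away from $\Sigma$. Excited doublets are treated in Appendix A.

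Since $1+\ell/g\le\lambda$, Eq. (11) implies, for all $E,E'\in I$,

$$
G_s(E')\le\lambda G_s(E),\qquad \|R_s\gamma^*p\|^2=\langle p,\partial_EG_s\,p\rangle\le\langle p,G_sp\rangle/g .\tag{12}
$$

For a positive invertible operator $X$ we write $\|f\|_X^2=\langle f,X^{-1}f\rangle$. Applied to the odd state, Eq. (10) gives $cf_s+G_s(D_s)p=0$ with $c\neq0$. Hence

$$
\|f_s\|^2_{G_s(D_s)}=2\nu_s,\qquad \|f_s\|^2_{G_s(E)}\le2\lambda\nu_s\quad(E\in I).\tag{13}
$$

### D. Discussion

The tools are classical. The operator $G_s$ is the Wigner–Eisenbud $R$ matrix [12] without its resonant pole, and the elimination used below is Feshbach's [13]. We also need the parallel sum of Anderson and Duffin [14]. For positive invertible $X,Y$ and $u=X\alpha$, $v=Y\beta$,

$$
\|u\|_X^2+\|v\|_Y^2-\|u+v\|^2_{X+Y}=\|\alpha-\beta\|^2_{X^{-1}+Y^{-1}},\tag{14}
$$

because both sides equal the minimum over $p$ of $\langle\alpha-p,X(\alpha-p)\rangle+\langle\beta-p,Y(\beta-p)\rangle$.

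If $\|u\|_X=\|v\|_Y=1$, polarization turns this into

$$
1-2\langle u,(X+Y)^{-1}v\rangle=\tfrac12\|u-v\|^2_{X+Y}+\tfrac12\|\alpha-\beta\|^2_{X^{-1}+Y^{-1}} .\tag{15}
$$

Applying Eq. (15) to $\pm v$ and rescaling, we obtain for all $u,v$

$$
|\langle u,(X+Y)^{-1}v\rangle|\le\tfrac12\|u\|_X\|v\|_Y .\tag{16}
$$

## III. Formula for asymmetric potentials

### A. Exact two-level problem

Let $\psi$ be an eigenfunction of $H$ with $E\in I$, and let $p$ be its outward flux from $\Omega_L$. By Eq. (10), it equals $c_L\chi_L+R_L\gamma^*p$ on the left and $c_R\chi_R-R_R\gamma^*p$ on the right. Continuity across $\Sigma$ fixes

$$
p=G(E)^{-1}(c_Rf_R-c_Lf_L).\tag{17}
$$

The second part of Eq. (10) then becomes

$$
\big[\operatorname{diag}(N_L,N_R)+K(E)\big]c=Ec,\qquad K=\begin{pmatrix}a_L&-t\\-t&a_R\end{pmatrix},\tag{18}
$$

with $a_s=\|f_s\|_{G(E)}^2$ and $t=\langle f_L,G(E)^{-1}f_R\rangle$. Conversely, each nonzero solution $c$ yields an eigenfunction.

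The matrix $K(E)$ decreases with $E$. Equations (13), (14) and (16) give

$$
0\le K(E)\le2\lambda\operatorname{diag}(\nu_L,\nu_R),\qquad |t(E)|\le\lambda\sqrt{\nu_L\nu_R}.\tag{19}
$$

### B. Tunneling amplitude

Let $c^j$ and $p_j$ belong to $\psi_j$. Put $x_{ss'}=c_s^0c_{s'}^1$, $\Gamma_s=G_s(E_1)-G_s(E_0)$ and $G_j=G(E_j)$. By the resolvent identity,

$$
J\equiv\Delta\int_{\Omega_R}\psi_0\psi_1=\Delta\,x_{RR}+\langle p_0,\Gamma_Rp_1\rangle .\tag{20}
$$

Multiply the second row of Eq. (18) for $c^1$ by $c_R^0$, multiply the same row for $c^0$ by $c_R^1$, and subtract. The result is

$$
[\Delta+a_R(E_0)-a_R(E_1)]\,x_{RR}=t(E_0)\,x_{LR}-t(E_1)\,x_{RL}.\tag{21}
$$

Insert Eqs. (17) and (21) into Eq. (20), using $G_0^{-1}-G_1^{-1}=G_0^{-1}(\Gamma_L+\Gamma_R)G_1^{-1}$. This gives the exact identity

$$
J=x_{LR}\,\tau(E_0,E_1)-x_{RL}\,\tau(E_1,E_0)+x_{LL}T_L-x_{RR}T_R ,\tag{22}
$$

where

$$
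\begin{aligned}
\tau(E,E')&=\langle G(E)^{-1}f_L,\,W\,G(E')^{-1}f_R\rangle, & W&=G_L(E')+G_R(E),\\
T_L&=\langle G_0^{-1}f_L,\Gamma_RG_1^{-1}f_L\rangle, & T_R&=\langle G_0^{-1}f_R,\Gamma_LG_1^{-1}f_R\rangle .
\end{aligned}
$$

By Eq. (4), $\tau(D_L,D_R)=A\sqrt{\nu_L\nu_R}$. We reduce Eq. (22) to this term in three steps, using $|c^j|\le1$ throughout.

*The last two terms.* Equation (11) gives $0\le\Gamma_s\le(\Delta/g)G_j$ for both $j$, so $|T_s|\le2\lambda\nu_s\Delta/g$. The bracket in Eq. (21) is at least $\Delta$, and $|x_{LR}|+|x_{RL}|\le1$. Therefore $\Delta|x_{RR}|\le\lambda\sqrt{\nu_L\nu_R}$, and the same holds for $x_{LL}$. Together the two terms are at most

$$
2\lambda^2\delta\sqrt{\nu_L\nu_R}.\tag{23}
$$

*The arguments of $\tau$.* We have $W\le\lambda G(E)$ and $W\le\lambda G(E')$, so the Cauchy–Schwarz inequality gives $|\tau|\le2\lambda^2\sqrt{\nu_L\nu_R}$. The derivative $\partial_E\tau$ has two terms, one containing $\partial_EG\le G(E)/g$ and the other $\partial_EG_R\le W/g$. Each is at most $2\lambda^2\sqrt{\nu_L\nu_R}/g$, and the same argument applies to $E'$. Thus

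$$
|\tau(E,E')-\tau(D_L,D_R)|\le\frac{4\lambda^2}{g}\sqrt{\nu_L\nu_R}\,\big(|E-D_L|+|E'-D_R|\big).\tag{24}
$$

These energy differences need not be small, but in Eq. (22) they are weighted by the coefficients $c_s^j$. By Eq. (18), the vector $z^j$ with components $(E_j-D_s)c_s^j$ equals $[K(E_j)-2\operatorname{diag}(\nu_L,\nu_R)]c^j$. Equation (19) then gives $|z^j|\le2\lambda\delta g$.

Replacing both values of $\tau$ in Eq. (22) by $\tau(D_L,D_R)$ therefore costs at most

$$
\frac{4\lambda^2}{g}\sqrt{\nu_L\nu_R}\,\big(|z^0||c^1|+|z^1||c^0|\big)\le16\lambda^3\delta\sqrt{\nu_L\nu_R}.\tag{25}
$$

*The remaining coefficient.* Let $w^j$ be the part of $\psi_j$ orthogonal to $\chi_L$ and $\chi_R$. By Eqs. (12), (17) and (19),

$$
\|w^j\|^2\le c^j\!\cdot K(E_j)c^j/g\le2\lambda\delta .
$$

The Gram matrices of $(c^0,c^1)$ and of $(w^0,w^1)$ add up to the identity. The first has determinant $(x_{LR}-x_{RL})^2$, which therefore lies between $1-4\lambda\delta$ and $1$. Replacing $|x_{LR}-x_{RL}|$ by one costs at most $8\lambda^3\delta\sqrt{\nu_L\nu_R}$.

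Adding this to Eqs. (23) and (25) proves Eq. (3).

### C. Bound on the prefactor

Put $X=G_L(D_L)$, $Y=G_R(D_R)$ and $Z=X+Y$, and define

$$
A_0=\frac{\langle f_L,Z^{-1}f_R\rangle}{\sqrt{\nu_L\nu_R}} .\tag{26}
$$

This equals $A$ when $D_L=D_R$. Equations (13) and (16) give $|A_0|\le1$.

Equation (15) also gives the defect exactly. Take $u=f_L/\sqrt{2\nu_L}$ and $v=f_R/\sqrt{2\nu_R}$, so that its left side is $1-A_0$. Then $\alpha$ and $\beta$ are the normalized fluxes of the two odd states. Hence $A_0=1$ if and only if both the even boundary values and the odd fluxes of the two symmetric wells agree after normalization.

Now let $P=G(D_L)$ and $Q=G(D_R)$. The operator in square brackets in Eq. (4) is $P+Q-Z$, and

$$
P^{-1}(P+Q-Z)Q^{-1}=Z^{-1}-(P^{-1}-Z^{-1})Z(Q^{-1}-Z^{-1}).\tag{27}
$$

By Eq. (11), both $P$ and $Q$ lie between $Z/(1+\zeta)$ and $(1+\zeta)Z$. The last term of Eq. (27) thus contributes at most $\zeta^2\|f_L\|_Z\|f_R\|_Z\le2\zeta^2\sqrt{\nu_L\nu_R}$. This proves Eq. (5).

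### D. Level splitting and avoided crossing

Let $\mu_0(E)\le\mu_1(E)$ be the eigenvalues of the matrix in Eq. (18). Each is nonincreasing in $E$, so each has at most one fixed point, and $E_j=\mu_j(E_j)$.

At $\bar E=(E_0+E_1)/2$, Eqs. (11) and (19) give $\|K(\bar E)-K(E_j)\|\le\lambda\delta\Delta$. With monotonicity, this yields

$$
\Delta\le\sqrt{b^2+4t(\bar E)^2}\le(1+2\lambda\delta)\Delta ,\tag{28}
$$

where $b=N_L+a_L(\bar E)-N_R-a_R(\bar E)$ is the detuning.

Adding a constant to $V$ in $\Omega_R$ shifts $N_R$ and $D_R$ but leaves $\nu_L$, $\nu_R$ and $A_0$ unchanged. Sweep this constant over the range $|D_L-D_R|\le2(\nu_L+\nu_R)$. We take $g$ valid for the whole sweep and assume $\delta\le1/4$.

Then $\lambda\le1+4\delta\le2$, and Eq. (19) gives $|a_s-2\nu_s|\le2\nu_s$. It follows that the continuous function $b$ vanishes somewhere in the sweep. At that point, Eqs. (19) and (28) give Eq. (6).

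Since $t(\bar E)=\tau(\bar E,\bar E)$, Eqs. (5), (24) and (28) also give

$$
\Delta_{\min}=2\big[|A_0|+O(\delta)\big]\sqrt{\nu_L\nu_R},\tag{29}
$$

with an absolute constant in the error term.

## IV. Applications

### A. One-dimensional potentials

For $d=1$ and a cut at $x=0$, the $G_s$ are numbers. Choose $f_s>0$ and define the inverse lengths $\kappa_s(E)=2m/[\hbar^2G_s(E)]$. Write $\kappa_s=\kappa_s(D_s)$, $\tilde\kappa_L=\kappa_L(D_R)$ and $\tilde\kappa_R=\kappa_R(D_L)$. Equations (4) and (26) become

$$
A=\frac{2\sqrt{\kappa_L\kappa_R}\,(\tilde\kappa_L+\tilde\kappa_R)}{(\kappa_L+\tilde\kappa_R)(\tilde\kappa_L+\kappa_R)},\qquad A_0=\frac{2\sqrt{\kappa_L\kappa_R}}{\kappa_L+\kappa_R}.\tag{30}
$$

If $\xi_s$ is the odd state, Eq. (10) gives $\kappa_s=|\xi_s'(0)/(f_s\langle\xi_s,\chi_s\rangle)|$. At resonance, therefore, the even and odd states of the two symmetric wells determine $\nu$ up to a relative error $O(\delta/A_0)$.

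Setting both $\kappa_s(E)$ equal to $\sqrt{2m[V(0)-E]}/\hbar$ in $A$ recovers Eq. (1). The prefactor $A_0$ has the reciprocal form. A difference between the two energies raises the amplitude above the geometric mean, whereas a difference between the two sides of the barrier lowers it. The second effect is absent from Eq. (1).

Let $q(x)=\sqrt{2m[V(x)-E]}$, and let

$$
y(x;\hbar)=\frac q\hbar-\frac{q'}{2q}+\hbar y_1-\frac{\hbar^2}{2}\Big(\frac{y_1}{q}\Big)'+\cdots,\qquad y_1=\frac{q''}{4q^2}-\frac{3q'^2}{8q^3},
$$

be the formal solution of $y'+y^2=q^2/\hbar^2$. Appendix B shows that, for a cut inside the barrier and to all orders in $\hbar$,

$$
\kappa_L(E)\sim y(0^-;\hbar),\qquad \kappa_R(E)\sim-y(0^+;-\hbar).\tag{31}
$$

Thus the whole expansion of $A$ is fixed by the two energies and the derivatives of $V$ at the cut. All information on the wells and on the width of the barrier is contained in the symmetric levels.

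*Smooth barrier top.* This case includes the biased quartic potential of Ref. [1]. Write $\kappa_{L,R}(E)=e(E)[1\pm\rho(E)]$. Since $V'(0)=0$,

$$
e=\frac q\hbar\,[1+O(\hbar^2)],\qquad \rho=-\frac{\hbar^3mV'''(0)}{8q^5}+O(\hbar^5).
$$

With subscripts denoting the values at $D_L$ and $D_R$, Eq. (30) reads

$$
A=\sqrt{(1+\rho_L)(1-\rho_R)}\;\frac{e_L(1-\rho_L)+e_R(1+\rho_R)}{2\sqrt{e_Le_R}} .
$$

For a bias of order $\hbar$ we have $\rho_L-\rho_R=O(\hbar^4)$, $e_L/e_R=(q_L/q_R)[1+O(\hbar^3)]$ and $q_L/q_R=1+O(\hbar)$. Consequently, Eq. (1) has relative error $O(\hbar^4)$ when the exact $\nu_s$ and $\varepsilon_s$ are inserted. At resonance,

$$
\nu=\sqrt{\nu_L\nu_R}\left[1-\frac{\hbar^6m^2V'''(0)^2}{128\,q^{10}}+O(\hbar^8)\right].\tag{32}
$$

*Two parabolas.* The second example of Ref. [1] joins parabolas of frequencies $\omega_L,\omega_R$ at a cusp of height $V_0$, with degenerate levels. At leading order $q^2=2mV_0$ and the one-sided slopes have magnitudes $\omega_sq$. Hence $\rho\simeq\hbar(\omega_R-\omega_L)/8V_0$, and

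$$
A_0=1-\frac{\hbar^2(\omega_L-\omega_R)^2}{128\,V_0^2}+O(\hbar^3).\tag{33}
$$

If $V$ itself jumps at the cut, $A_0$ stays below one even as $\hbar\to0$.

### B. Multidimensional potentials and the optimal mirror

Let $d\ge2$, and let $V\ge0$ be smooth and independent of $\hbar$, vanishing only at two nondegenerate minima $x_L,x_R$. We consider the lowest doublet. We assume that both harmonic zero-point energies lie strictly below the first excited harmonic level of either well.

Let $S_s(x)$ be the distance from $x_s$ in the Agmon metric $2mV\,dx^2$. We assume that there is a unique shortest path between the minima, the instanton. We also assume that it is nondegenerate, meaning that $S_L+S_R$ has a positive transverse Hessian along it.

Call a compact separating surface $\Sigma$ *adapted* if $S_L|_\Sigma$ and $S_R|_\Sigma$ attain their minima only at one common point $x_0$ of the instanton, with positive definite Hessians $M_L,M_R$. Appendix C shows that $\delta$ is then exponentially small and

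$$
\frac{\nu}{\sqrt{\nu_L\nu_R}}=\frac{[\det(2M_L)\det(2M_R)]^{1/4}}{[\det(M_L+M_R)]^{1/2}}+O(\hbar^{1/2}).\tag{34}
$$

The right side is the overlap of the transverse Gaussian profiles arriving from the two wells. Its leading term equals one only if $M_L=M_R$. In general, the plain geometric mean therefore overestimates $\nu$ by a factor that survives as $\hbar\to0$.

Bending $\Sigma$ at $x_0$ changes $M_L$ and $M_R$ by opposite amounts, and this freedom removes the factor. Choose any interior point $x_0$ of the instanton and put

$$
F(x)=S_L(x)-S_L(x_0)-S_R(x)+S_R(x_0).
$$

On the compact set $B_L=\{S_L\le S_L(x_0)\}$, the triangle inequality gives $S_R\ge S_R(x_0)$, so $F\le0$. Uniqueness of the instanton allows equality only at $x_0$. Likewise $F>0$ on $B_R\setminus\{x_0\}$, where $B_R=\{S_R\le S_R(x_0)\}$.

Near $x_0$ the function $F$ is smooth with nonzero gradient. Away from $x_0$ we modify it, keeping these signs, so that it is smooth, positive at infinity and has zero as a regular value.

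The surface $\Sigma=\{F=0\}$ then meets $B_L\cup B_R$ only at $x_0$. Near that point $S_L-S_R$ is constant on $\Sigma$, so $M_L=M_R$, and this matrix is positive by nondegeneracy. The surface is therefore adapted, and

$$
\nu=\sqrt{\nu_L\nu_R}\,\big[1+O(\hbar^{1/2})\big].\tag{35}
$$

Near resonance, Eqs. (3) and (5) give $\nu\le[1+o(1)]\sqrt{\nu_L\nu_R}$ for every cut with $\delta,\zeta\to0$. Equation (35) shows that the best cut attains this bound. The dividing surface thus plays a role similar to the one it has in variational transition-state theory [15], here for a coherent amplitude instead of a rate.

## V. Conclusion

We have turned the geometric-mean formula of Ref. [1] into an estimate with explicit constants, valid at finite $\hbar$, in any dimension and for excited doublets. At resonance the geometric mean is an upper bound up to $O(\delta)$, and its defect is a sum of two squares. In one dimension the prefactor is known to all orders. In several dimensions a curved mirror makes the bound asymptotically sharp.

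The constant in Eq. (3) has not been optimized. The error is measured against $\sqrt{\nu_L\nu_R}$, so for a poorly placed surface with $|A|\lesssim\delta$ the formula gives only an upper bound.

## Appendix A: Excited doublets

Fix $s$ and split Eq. (9) as $G_s=G_+-G_-$, where $G_+$ contains the levels $k>k_s$ and $G_-$ those with $k<k_s$. As for the lowest doublet, $G_+$ is positive and invertible, and it satisfies Eq. (11) with $g_0$ in place of $g$.

Define the matrix $B_{kl}(E)=\langle f_{s,k},G_+(E)^{-1}f_{s,l}\rangle$ for $k,l\le k_s$. It decreases with $E$. Eliminating the higher levels as in Sec. III shows that $D_{s,k}$ is the $k$th eigenvalue of $\operatorname{diag}(N_{s,l})+B(D_{s,k})$.

Since $D_{s,k}\le D_s$, the $k$th eigenvalue of $\operatorname{diag}(N_{s,l})+B(D_s)$ is at most $D_{s,k}$. Summing over $k$ gives

$$
\operatorname{tr}B(D_s)\le\sum_{k\le k_s}(D_{s,k}-N_{s,k}).
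$$

By Eq. (7), $\operatorname{tr}B(E)\le g_0/3$ for all $E\in I$. Therefore

$$
\sum_{k<k_s}|f_{s,k}\rangle\langle f_{s,k}|\le\frac{g_0}{3}\,G_+(E).
$$

This implies $G_-\le G_+/3$, so $G_s\ge2G_+/3$ is positive and invertible. It also implies, for $E\le E'$,

$$
0\le G_-(E)-G_-(E')\le\frac{E'-E}{3g_0}\,G_+(E).
$$

Adding the increment of $G_+$ gives Eq. (11) with $g=g_0/2$.

## Appendix B: Expansion in one dimension

Assume that $V$ is smooth on each side of the cut, with derivatives bounded uniformly in $\hbar$. Assume also that $I$ is bounded and that $V-E$ is bounded below by a positive constant near the cut for $E\in I$. Finally, let $\lambda$ be bounded, $g\ge\hbar^r$ for some fixed $r$, and $\nu_s=O(\hbar^\infty)$. These conditions hold for an isolated low-lying doublet of nondegenerate wells [10].

On the left, let $U=\exp\int_0^xy$, multiplied by a fixed cutoff equal to one near $x=0$. Truncate $y$ so that $\varrho=(H-E)U$ has norm $O(\hbar^n)$, with $n$ arbitrarily large. The flux is $p=\hbar^2y(0^-)/2m$, and Eq. (10) at $x=0$ reads

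$$
1=\langle U,\chi_L\rangle f_L+G_Lp+\gamma R_L\varrho .
$$

By Eqs. (12) and (13), $f_L^2\le2\lambda\nu_LG_L$ and $|\gamma R_L\varrho|^2\le G_L\|\varrho\|^2/g$. Hence $|1-G_Lp|\le\sqrt{G_L}\,O(\hbar^{n-r/2})$. Since $p$ is of order $\hbar$, the product $G_Lp$ equals one to arbitrarily high order. The right side is treated in the same way, which proves Eq. (31).

## Appendix C: Semi-classical limit in several dimensions

Set $2m=1$. We use the following standard results [10,16,17]. Let $\phi_s$ be the normalized ground state when a small ball around the other minimum is removed, with a Dirichlet condition on its boundary.

1. The low levels of this problem, and of the Neumann and Dirichlet problems in $\Omega_s$, equal the harmonic levels up to $o(\hbar)$. The localization proof [17] applies to either boundary condition because $V>0$ near $\Sigma$.
2. For each $\theta>0$, the function $\phi_s$ and its derivatives are $O(e^{-(S_s-\theta)/\hbar})$ on $\Sigma$. The norm of $\phi_s$ outside $\Omega_s$ is exponentially small.
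3. Near an interior point $x_0$ of the instanton, $S_s$ is smooth and $\phi_s=\hbar^{-d/4}[b_s(x)+O(\hbar)]e^{-S_s/\hbar}$. Here $b_s>0$ is smooth, and the remainder estimate holds in $C^2$.

Thus we may take $g$ of order $\hbar$ and $\lambda=O(1)$. Below, $E$ is any energy in $I$ or either single-well energy. The norms $\|\cdot\|_{G_s(E)}$ at these energies are uniformly equivalent.

Let $h_s$ be the energy form in $\Omega_s$. For $w\perp\chi_s$, the gap of order $\hbar$ and the bound $E=O(\hbar)$ give $h_s[w]\le C(h_s-E)[w]$. The Cauchy–Schwarz inequality gives $\|\gamma w\|_{G_s}^2\le(h_s-E)[w]$. Since $V>0$ near $\Sigma$, the trace inequality gives $\hbar\|\gamma w\|^2\le Ch_s[w]$. Unlabelled norms are $L^2$ norms. It follows that

$$
\langle p,G_sp\rangle\le C\|p\|^2/\hbar,\qquad \|\gamma R_s\varrho\|_{G_s}\le C\|\varrho\|,\tag{C1}
$$

where the second bound holds for $\varrho$ supported in a fixed thin layer around $\Sigma$.

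Put $u_s=\gamma\phi_s$ and $\Lambda=\hbar\sqrt{V(x_0)}$, and let $p_s$ be the outward flux of $\phi_s$ from $\Omega_s$. By facts 2 and 3, $u_s$ is concentrated within a distance of order $\sqrt\hbar$ from $x_0$. At $x_0$, the gradient $\nabla S_s$ is the outward normal times $\sqrt{V(x_0)}$. Therefore

$$
\||x-x_0|u_s\|+\|\hbar\nabla_\Sigma u_s\|+\|\hbar^2\nabla_\Sigma\nabla_\Sigma u_s\|+\Lambda^{-1}\|p_s+\Lambda u_s\|\le C\sqrt\hbar\,\|u_s\|.\tag{C2}
$$

On either side $s'$, extend $u_s$ to $U=u_se^{-\Lambda r/\hbar^2}$ times a cutoff in $r$, where $r$ is the distance from $\Sigma$. Its outward flux is $\Lambda u_s$, and $\|U\|\le C\sqrt\hbar\|u_s\|$. In $(H-E)U$, the second normal derivative cancels $V(x_0)U$. Equation (C2) bounds the rest by $\|(H-E)U\|\le C\hbar\|u_s\|$.

Equations (10), (13) and (C1), together with $\nu_{s'}=O(\hbar)$, now give

$$
\|u_s-\Lambda G_{s'}(E)u_s\|_{G_{s'}}\le C\hbar\|u_s\|,\qquad s'=L,R.\tag{C3}
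$$

Next apply Eq. (10) to $\phi_s$ itself, obtaining $u_s=cf_s+G_sp_s$. By fact 2 and Eq. (12), $1-c^2$ is exponentially small, and we choose the sign of $\chi_s$ so that $c>0$. Using Eqs. (C1)–(C3), we find

$$
\|f_s-2u_s\|_{G_s}\le C\hbar\|u_s\|.\tag{C4}
$$

Equation (C3) implies $\|u_s\|^2_{G_s}=\Lambda\|u_s\|^2[1+O(\sqrt\hbar)]$. Equation (13) then gives

$$
\nu_s=2\Lambda\|u_s\|^2\,[1+O(\sqrt\hbar)],
$$

which is exponentially small.

Adding Eq. (C3) for the two sides and using Eq. (C4) shows that $G(E)^{-1}f_s=\Lambda u_s$, up to $O(\hbar\|u_s\|)$ in the norm $\langle\cdot,G\,\cdot\rangle^{1/2}$. Likewise $\Lambda Wu_R=2u_R$, up to $O(\hbar\|u_R\|)$ in the norm $\|\cdot\|_G$. Hence

$$
\tau(D_L,D_R)=2\Lambda\langle u_L,u_R\rangle+O(\hbar^{3/2})\|u_L\|\|u_R\| ,
$$

whose leading term agrees with the known interaction integral [10]. Dividing by $\sqrt{\nu_L\nu_R}$,

$$
A=\frac{\langle u_L,u_R\rangle}{\|u_L\|\|u_R\|}+O(\sqrt\hbar).
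$$

Laplace's method for the three surface integrals, together with Eq. (3), gives Eq. (34).
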